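\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\z{{\mathbb Z}}
\def\ee{\mathrm{e}}
\def\d{\, \mathrm{d}}

\title[A short proof of the limit law for transient RWRE]{A short proof of the limit law for zero speed transient random walks in random environment on $\z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize \noindent{\slshape\bfseries Abstract.} For a transient
random walk with zero speed in an i.i.d. environment on $\z$, the
rescaled hitting times have a positive stable limit. This theorem is
due to Kesten, Kozlov and Spitzer, and the scale of the limit was
computed by Enriquez, Sabot and Zindy. We give a short proof of both
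facts. It rests on a one-line identity between Kesten's renewal series
and the generating function of the time needed to cross an edge. The
explicit formula for Dirichlet environments follows, as does the weak
law of large numbers in the critical case.}

\bigskip

\section{Introduction}
\label{s:intro}

Solomon \cite{solomon} discovered in 1975 that a nearest-neighbor walk
in an i.i.d. environment on $\z$ can escape to infinity with zero
speed. In the same year, Kesten, Kozlov and Spitzer \cite{kks} found
the limit law in this regime: for an exponent $\kappa\in(0,1)$
determined by the environment, the hitting time of $n$ divided by
$n^{1/\kappa}$ is asymptotically stable with index $\kappa$. The scale
of this stable law was identified some thirty years later by Enriquez,
Sabot and Zindy \cite{esz}. It involves the square of the constant
$C_K$ in Kesten's renewal theorem \cite{kesten73}.

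The existing proofs fall into two families. The first one counts the
steps to the left by means of a branching process with immigration. In
\cite{kks}, this process is cut at regeneration times, and the main
task is to find the tail of the total population of a cycle; see
\cite{mrz} for Markov environments. Basrak and Kevei \cite{bk} treat
the same process through its tail process and the convergence of point
processes, and also obtain the characteristic function of the limit.

The second family locates the places where the walk is delayed. In
\cite{esz}, these are the deep valleys of Sinai's potential
\cite{sinai}. One shows that they are far apart and that the time
spent elsewhere is negligible. The crossing of one valley is then
analyzed with $h$-processes, and the constant comes from a tail
estimate proved in the companion paper \cite{esz-renewal}. This method
was extended to $1\le\kappa<2$ in \cite{estz-stable}. Dolgopyat and
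Goldsheid \cite{dg}, Peterson and Samorodnitsky \cite{ps}, and
Enriquez, Sabot, Tournier and Zindy \cite{estz} describe the traps by
a Poisson process. This gives quenched results from which the annealed
limit can be recovered.

The aim of this note is to prove the theorem of \cite{esz}, with the
same assumptions and the same constant, without valleys, regeneration
times or point processes. We only compare the hitting times of $n$ and
$n+1$. Given the environment, the generating function of the number of
left steps made before reaching $n$ is a product $\phi_1\cdots\phi_n$.
The factors are dependent, and this is the obstacle to averaging. We
divide the product by $1+(1-\phi_n)R_n$, where $R_n$ is Kesten's
series to the right of $n$. This hardly changes its expectation.
However, the corrected expectations $a_n$ satisfy an exact identity
(Lemma \ref{l:identity}), and bounded convergence shows that $a_n$ is
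nearly a geometric sequence. One factor $C_K$ comes from the
environment to the right of $n$, and the other from the environment to
the left. We take two results from the literature: Solomon's
transience criterion, and Kesten's tail estimate, which is already
needed to define $C_K$. In contrast with the second family of proofs,
the argument says nothing about where the walk is trapped.

Several ingredients are known. The recursion for $\phi_n$ is
classical; it gives the continued fraction used for large deviations
in \cite{cgz}. Lemma \ref{l:goldie} is Goldie's formula for $C_K$
\cite{goldie}. The constant $\theta$ of that lemma also governs the
stable limits for sums along an affine random recursion, see
\cite{bjmw} and the earlier work \cite{glp}. Our correction amounts to
replacing a hitting time by an occupation time, a replacement also
made in \cite{dg} (see Remark \ref{r:meaning}). The passage from
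hitting times to positions is the standard one, going back to
\cite{kks}. What appears to be new is the use of Lemma
\ref{l:identity} to compute the annealed generating function.

Section \ref{s:results} contains the statements. Theorem \ref{t:main}
is proved in Sections \ref{s:series}--\ref{s:proof}. The last two
sections deal with Dirichlet environments and with $\kappa=1$.

\section{Notations and main results}
\label{s:results}

The environment $\omega=(\omega_i,\,i\in\z)$ is an i.i.d. sequence in
$(0,1)$, with law $P$ and expectation $E$. Under $P_\omega^x$, the
walk $(X_n,\,n\ge0)$ is the Markov chain which starts at $x$ and jumps
from $i$ to $i+1$ with probability $\omega_i$, and to $i-1$ otherwise.
The associated expectation is $E_\omega^x$. The annealed law is
$\p:=E[P_\omega^0(\cdot)]$, with expectation $\e$. We set
$$
\rho_i:=\frac{1-\omega_i}{\omega_i},\qquad
\tau(x):=\inf\{n\ge0:\,X_n=x\},\qquad
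R:=\sum_{k\ge0}\rho_0\cdots\rho_k .
$$
Our assumptions are those of \cite{esz}:
\begin{itemize}
\item[{\it (a)}] $E[\rho_0^\kappa]=1$ and
$E[\rho_0^\kappa\log^+\rho_0]<\infty$ for some $0<\kappa<1$;
\item[{\it (b)}] $\log\rho_0$ has a non-lattice law.
\end{itemize}

By Jensen's inequality, they imply $E[\log\rho_0]\in[-\infty,0)$.
Under this condition, Solomon's criterion \cite{solomon} states that
$X_n\to+\infty$, $\p$-a.s. Kesten's theorem (\cite{kesten73}, see also
\cite[Theorem 4.1]{goldie}) states that under {\it (a)}--{\it (b)},
with any $\kappa>0$, the series $R$ is a.s. finite and
\begin{equation}\label{kesten}
P\{R>x\}\sim C_K\,x^{-\kappa},\qquad x\to\infty,
\end{equation}
for some $C_K\in(0,\infty)$. Finally, $\mathcal S_\kappa^{ca}$ is a
positive stable variable whose Laplace transform is
$\lambda\mapsto\ee^{-\lambda^\kappa}$.

\begin{theorem}[\cite{kks}, \cite{esz}]
\label{t:main}
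Assume (a) and (b). Under $\p$, as $n\to\infty$,
\begin{align*}
\frac{\tau(n)}{n^{1/\kappa}}
&\stackrel{\mathrm{law}}{\longrightarrow}
2\left(\frac{\pi\kappa^2}{\sin(\pi\kappa)}\,C_K^2\,
E[\rho_0^\kappa\log\rho_0]\right)^{1/\kappa}\mathcal S_\kappa^{ca},\\
\frac{X_n}{n^\kappa}
&\stackrel{\mathrm{law}}{\longrightarrow}
\frac{\sin(\pi\kappa)}{2^\kappa\pi\kappa^2C_K^2\,
E[\rho_0^\kappa\log\rho_0]}
\left(\frac1{\mathcal S_\kappa^{ca}}\right)^{\kappa}.
\end{align*}
\end{theorem}

As observed in \cite{esz}, a result of Chamayou and Letac \cite{cl}
makes the constants explicit when $\omega_0$ has a Beta law. Write $B$
for the Beta function and $\psi:=\Gamma'/\Gamma$.

\begin{corollary}
\label{c:main}
Suppose that $\omega_0$ has density
$x^{\alpha-1}(1-x)^{\beta-1}/B(\alpha,\beta)$ on $(0,1)$, where
$\beta>0$ and $\kappa:=\alpha-\beta\in(0,1)$. Then the two limits in
Theorem \ref{t:main} are $c\,\mathcal S_\kappa^{ca}$ and
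$(c\,\mathcal S_\kappa^{ca})^{-\kappa}$, with
$$
c=2\left(\frac{\pi}{\sin(\pi\kappa)}\,
\frac{\psi(\alpha)-\psi(\beta)}{B(\alpha-\beta,\beta)^2}\right)^{1/\kappa}.
$$
\end{corollary}

\begin{remark}
The arXiv version of \cite{esz} has $B(\alpha,\beta)$ in place of
$B(\alpha-\beta,\beta)$ in this formula. The normalization above
agrees with \cite[Corollary 1]{estz}.
\end{remark}

\section{Two renewal series}
\label{s:series}

To each site $n\in\z$ we attach one series on its right and one on its
left:
$$
R_n:=\sum_{k\ge n}\rho_n\cdots\rho_k,\qquad
Y_n:=\sum_{k<n}\rho_k\cdots\rho_{n-1}.
$$
Both are distributed as $R=R_0$, and
\begin{equation}\label{recR}
R_n=\rho_n(1+R_{n+1}).
\end{equation}
They will enter the proof through, respectively,
$$
G(t):=E\left[\frac{tR}{1+tR}\right],\quad t\ge0,
\qquad\mbox{and}\qquad
\theta:=E\big[(1+R)^\kappa-R^\kappa\big]\in(0,1].
$$
Let us express these two quantities in terms of $C_K$.

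\begin{lemma}
\label{l:G}
As $t\downarrow0$, we have
$G(t)\sim\dfrac{\pi\kappa}{\sin(\pi\kappa)}\,C_K\,t^\kappa$.
\end{lemma}

\begin{proof}
By (\ref{kesten}), $x^\kappa P\{R>x\}$ is bounded on $(0,\infty)$.
Dominated convergence gives
$$
\frac{G(t)}{t^\kappa}
=\int_0^\infty\frac{t^{-\kappa}P\{R>u/t\}}{(1+u)^2}\d u
\longrightarrow C_K\int_0^\infty\frac{u^{-\kappa}}{(1+u)^2}\d u .
$$
The last integral is
$\Gamma(1-\kappa)\Gamma(1+\kappa)=\pi\kappa/\sin(\pi\kappa)$.
\end{proof}

In particular,
\begin{equation}\label{ratio}
\frac{G(tz_t)}{G(t)}\longrightarrow z^\kappa
\qquad\mbox{if $t\downarrow0$ and $z_t\to z\in(0,\infty)$.}
\end{equation}

\begin{lemma}[Goldie's formula]
\label{l:goldie}
We have $\theta=\kappa\,C_K\,E[\rho_0^\kappa\log\rho_0]$.
\end{lemma}

\begin{proof}
The function $q(x):=x^\kappa P\{1+R>x\}$ is bounded on $(0,\infty)$
and tends to $C_K$ at infinity. Put
$$
H(t):=E\big[((1+R)\wedge t)^\kappa\big]=\kappa\int_0^t\frac{q(x)}{x}\d x .
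$$
By (\ref{recR}), $E[(R\wedge t)^\kappa]=E[\rho_0^\kappa H(t/\rho_0)]$.
Since $E[\rho_0^\kappa]=1$, we get
\begin{align*}
E\big[((1+R)\wedge t)^\kappa-(R\wedge t)^\kappa\big]
&=E\big[\rho_0^\kappa\,(H(t)-H(t/\rho_0))\big]\\
&=\kappa\,E\Big[\rho_0^\kappa\int_0^{\log\rho_0}q(t\ee^{-v})\d v\Big].
\end{align*}
Now let $t\to\infty$. Dominated convergence applies on the left, where
the integrand lies in $[0,1]$. It applies on the right because
$E[\rho_0^\kappa|\log\rho_0|]<\infty$ by {\it (a)}.
\end{proof}

\section{Reduction to a single site}
\label{s:site}

For $n\ge0$, let $L_n:=(\tau(n)-n)/2$ be the number of steps to the
left before time $\tau(n)$. The goal of this section is the following
estimate. It says that, near $s=1$, the generating function of $L_n$
looks like that of a sum of $n$ i.i.d. variables.

\begin{proposition}
\label{p:main}
As $s\uparrow1$,
$$
\sup_{n\ge0}\Big|\,\e\big[s^{L_n}\big]-\big(1-\theta\,G(1-s)\big)^n\Big|
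\longrightarrow0 .
$$
\end{proposition}

\subsection{An exact identity}

For $s\in(0,1)$, define
$$
\phi_n:=E_\omega^{n-1}\big[s^{(\tau(n)-1)/2}\big],\quad n\in\z,
\qquad\quad
\Phi_n:=\phi_1\cdots\phi_n,\quad n\ge0,
$$
with $\Phi_0=1$; the dependence on $s$ is left implicit. Thus
$\phi_n\in(0,1]$ is the quenched generating function of the number of
left steps made on the way from $n-1$ to $n$. It is a function of
$(\omega_{n-1},\omega_{n-2},\dots)$, and this function does not depend
on $n$. Since the walk tends to $+\infty$, almost surely
$\phi_n\uparrow1$ as $s\uparrow1$.

The strong Markov property gives $\e[s^{L_n}]=E[\Phi_n]$. Conditioning
on the first step from $n$ gives
$\phi_{n+1}=\omega_n+(1-\omega_n)\,s\,\phi_n\phi_{n+1}$, that is,
\begin{equation}\label{recphi}
1-\phi_{n+1}=\rho_n\,\phi_{n+1}\,(1-s\phi_n).
\end{equation}
We now introduce
$$
a_n:=E\left[\frac{\Phi_n}{1+(1-\phi_n)R_n}\right],
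\qquad
\Delta_n:=\frac{G(1-s\phi_n)-G(1-\phi_n)}{G(1-s)} .
$$

\begin{lemma}
\label{l:identity}
For all $n\ge0$,
\begin{equation}\label{twoforms}
a_n=E\big[\Phi_n\,(1-G(1-\phi_n))\big],\qquad
a_{n+1}=E\big[\Phi_n\,(1-G(1-s\phi_n))\big].
\end{equation}
Consequently, $a_n-a_{n+1}=G(1-s)\,E[\Phi_n\Delta_n]$.
\end{lemma}

\begin{proof}
By (\ref{recphi}) and (\ref{recR}),
\begin{align*}
1+(1-\phi_{n+1})R_{n+1}
&=\phi_{n+1}+(1-\phi_{n+1})(1+R_{n+1})\\
&=\phi_{n+1}\big(1+(1-s\phi_n)R_n\big).
\end{align*}
Hence
\begin{equation}\label{key}
\frac{\Phi_{n+1}}{1+(1-\phi_{n+1})R_{n+1}}
=\frac{\Phi_n}{1+(1-s\phi_n)R_n}.
\end{equation}
The pair $(\Phi_n,\phi_n)$ depends only on $(\omega_i,\,i<n)$, so it
is independent of $R_n$. Moreover, $E[1/(1+tR_n)]=1-G(t)$. Integrating
out $R_n$ in the definition of $a_n$, and in the right-hand side of
(\ref{key}), yields (\ref{twoforms}).
\end{proof}

\begin{remark}
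\label{r:meaning}
The following interpretation is not needed in the proof. Given
$\omega$, the number of excursions from $n$ to the left is geometric
with mean $R_n$, and the number of left steps in each of them has
generating function $s\phi_n$. So (\ref{key}) is the quenched
generating function of the number of left steps ever made from sites
of $(-\infty,n]$.
\end{remark}

\subsection{Preparatory lemmas}

We first find the limit of $\Delta_n$, and then show that $\Delta_n$
and $\Phi_n$ are almost uncorrelated.

\begin{lemma}
\label{l:Delta}
For every $n$, we have $0\le\Delta_n\le1$ and, almost surely,
$$
\lim_{s\uparrow1}\Delta_n=\xi_n:=(1+Y_n)^\kappa-Y_n^\kappa .
$$
\end{lemma}

\begin{proof}
The function $G$ is increasing and concave with $G(0)=0$, hence
subadditive. Since $1-\phi_n\le1-s\phi_n\le(1-\phi_n)+(1-s)$, this
gives $0\le\Delta_n\le1$.

Put $y_n:=(1-\phi_n)/(1-s)$, so that $(1-s\phi_n)/(1-s)=1+sy_n$. By
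(\ref{ratio}), it is enough to check that $y_n\to Y_n$. Equation
(\ref{recphi}) reads $y_{n+1}=\rho_n\phi_{n+1}(1+sy_n)$, and iterating
it gives
$$
y_n=\sum_{k<n}s^{n-1-k}\prod_{i=k}^{n-1}\rho_i\,\phi_{i+1}.
$$
Indeed, the remainder after $j$ iterations is at most
$\rho_{n-j}\cdots\rho_{n-1}/(1-s)$, which tends to $0$ as $j\to\infty$
because $Y_n<\infty$. By monotone convergence, this series increases
to $Y_n$ as $s\uparrow1$.
\end{proof}

\begin{lemma}
\label{l:decouple}
As $s\uparrow1$, we have
$\sup_{n\ge0}\big|E[\Phi_n(\Delta_n-\theta)]\big|\to0$.
\end{lemma}

\begin{proof}
Fix $k\ge1$. Set $m:=\max(n-k,0)$ and
$\xi_{n,k}:=E[\xi_n\,|\,\omega_{n-k},\dots,\omega_{n-1}]$, and write
$$
\Phi_n(\Delta_n-\theta)
=(\Phi_n-\Phi_m)(\Delta_n-\theta)
+\Phi_m(\Delta_n-\xi_{n,k})
+\Phi_m(\xi_{n,k}-\theta).
$$
The variable $\Phi_m$ either equals $1$ or depends only on
$(\omega_i,\,i<n-k)$. It is therefore independent of $\xi_{n,k}$,
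whose mean is $\theta$, and the last term has mean zero. For the first
term, note that $|\Delta_n-\theta|\le1$ and
$0\le\Phi_m-\Phi_n\le\sum_{i=m+1}^n(1-\phi_i)$. By translation
invariance, we obtain
$$
\sup_{n\ge0}\big|E[\Phi_n(\Delta_n-\theta)]\big|
\le k\,E[1-\phi_0]+E\big[|\Delta_0-\xi_{0,k}|\big].
$$
As $s\uparrow1$, the right-hand side tends to $E[|\xi_0-\xi_{0,k}|]$,
by Lemma \ref{l:Delta} and bounded convergence. Since $\xi_0$ is a
bounded function of $(\omega_i,\,i<0)$, this limit tends to $0$ as
$k\to\infty$, by martingale convergence.
\end{proof}

\subsection{Proof of Proposition \ref{p:main}}

By (\ref{twoforms}) and bounded convergence, as $s\uparrow1$,
\begin{equation}\label{close}
\sup_{n\ge0}\big|E[\Phi_n]-a_n\big|\le E[G(1-\phi_0)]\longrightarrow0 .
\end{equation}
In particular $a_0\to1$. With $g:=G(1-s)\in(0,1)$, Lemma
\ref{l:identity} can be written
$$
a_{n+1}=(1-\theta g)\,a_n-g\,r_n,
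\qquad r_n:=E[\Phi_n\Delta_n]-\theta a_n .
$$
Lemma \ref{l:decouple} and (\ref{close}) show that
$\eta:=\sup_{n\ge0}|r_n|$ tends to $0$ as $s\uparrow1$. Solving the
recursion, we find, for every $n\ge0$,
$$
\big|a_n-(1-\theta g)^na_0\big|
\le g\,\eta\sum_{j\ge0}(1-\theta g)^j=\frac\eta\theta .
$$
Together with (\ref{close}) and $\e[s^{L_n}]=E[\Phi_n]$, this proves
the proposition. \hfill$\Box$

\section{Proof of Theorem \ref{t:main}}
\label{s:proof}

Fix $\lambda>0$ and take $s_n:=\exp(-2\lambda n^{-1/\kappa})$. By
Lemmas \ref{l:G} and \ref{l:goldie},
$$
n\,\theta\,G(1-s_n)\longrightarrow
\frac{\pi\kappa^2}{\sin(\pi\kappa)}\,C_K^2\,
E[\rho_0^\kappa\log\rho_0]\,(2\lambda)^\kappa=(c\lambda)^\kappa,
$$
where $c$ denotes the constant in front of $\mathcal S_\kappa^{ca}$ in
the first limit of the theorem. Since $\tau(n)=n+2L_n$ and $\kappa<1$,
Proposition \ref{p:main} gives
$$
\e\big[\ee^{-\lambda\tau(n)/n^{1/\kappa}}\big]
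=\ee^{-\lambda n^{1-1/\kappa}}\,\e\big[s_n^{L_n}\big]
\longrightarrow\ee^{-(c\lambda)^\kappa}.
$$
By the continuity theorem for Laplace transforms,
$\tau(n)/n^{1/\kappa}$ converges in law to
$c\,\mathcal S_\kappa^{ca}$.

We turn to $X_n$. Let $m,j\ge1$ be integers. If $X_n\ge m$, then
$\tau(m)\le n$. If $\tau(m+j)\le n$, then either $X_n\ge m$, or the
walk goes below $m$ after time $\tau(m+j)$. By the strong Markov
property under $P_\omega^0$ and the translation invariance of $P$, the
latter event has probability $\p\{\inf_kX_k<-j\}$. Therefore
\begin{equation}\label{invert}
\p\{\tau(m+j)\le n\}-\p\{\inf_kX_k<-j\}
\le\p\{X_n\ge m\}\le\p\{\tau(m)\le n\}.
\end{equation}
Take $m=\lceil xn^\kappa\rceil$ with $x>0$, and let $n\to\infty$ with
$j$ fixed. As stable laws have no atoms, both probabilities involving
$\tau$ converge to the probability that
$c\,\mathcal S_\kappa^{ca}\le x^{-1/\kappa}$. Moreover,
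$\p\{\inf_kX_k<-j\}\to0$ as $j\to\infty$, because $X_k\to+\infty$.
Hence $\p\{X_n\ge xn^\kappa\}$ converges to the probability that
$(c\,\mathcal S_\kappa^{ca})^{-\kappa}\ge x$, which is the second
assertion. \hfill$\Box$

\section{Proof of Corollary \ref{c:main}}

Here $\log\rho_0$ has a density, and for $-\beta<t<\alpha$,
$$
E[\rho_0^t]=\frac{\Gamma(\alpha-t)\,\Gamma(\beta+t)}
{\Gamma(\alpha)\,\Gamma(\beta)} .
$$
So {\it (a)} and {\it (b)} hold with $\kappa=\alpha-\beta$, and
differentiating at $t=\kappa$ gives
$E[\rho_0^\kappa\log\rho_0]=\psi(\alpha)-\psi(\beta)$. By
\cite[Example 9]{cl}, the density of $R$ is proportional to
$x^{\beta-1}(1+x)^{-\alpha}$ on $(0,\infty)$. The integral of this
function is $B(\alpha-\beta,\beta)$, so that
$C_K=1/(\kappa B(\alpha-\beta,\beta))$. It remains to insert these
values in Theorem \ref{t:main}. \hfill$\Box$

\section{The case $\kappa=1$}

The same argument gives the weak law of large numbers conjectured at
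the end of \cite{esz} and proved, together with the fluctuations, in
\cite{estz-stable}. Assume {\it (a)} with $\kappa=1$, and {\it (b)}.
Then $\theta=1$, and Lemma \ref{l:goldie}, whose proof is unchanged,
gives $C_K=1/E[\rho_0\log\rho_0]$. Lemma \ref{l:G} is replaced by
$$
G(t)=t\int_0^\infty\frac{P\{R>x\}}{(1+tx)^2}\d x\sim C_K\,t\log(1/t),
\qquad t\downarrow0 .
$$
This follows from (\ref{kesten}), since
$\int_A^\infty x^{-1}(1+tx)^{-2}\d x=\log(1/t)+O(1)$ for each fixed
$A>0$. Thus (\ref{ratio}) still holds, and Section \ref{s:site}
applies as it stands.

Proposition \ref{p:main} with $s=\exp(-2\lambda/(n\log n))$ now shows
that $\e[\ee^{-\lambda\tau(n)/(n\log n)}]\to\ee^{-2C_K\lambda}$. Using
also (\ref{invert}) with $m=\lceil xn/\log n\rceil$, we conclude that,
in probability,
$$
\frac{\tau(n)}{n\log n}\longrightarrow\frac2{E[\rho_0\log\rho_0]},
\qquad
\frac{X_n}{n/\log n}\longrightarrow\frac{E[\rho_0\log\rho_0]}2 .
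$$

\end{document}
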